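\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The exceptional set of piecewise contractions]
{A short proof that the exceptional set of interval piecewise contractions has dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a piecewise affine map of $[0,1)$ with constant slope $\lambda\in(-1,1)$. Gaiv\~ao proved that $f$ followed by the rotation of angle $\delta$ is asymptotically periodic for all $\delta$ outside a set of Hausdorff dimension zero. He obtained this from a theorem on piecewise contractions of $\Rr$ with injective branches. We give a short, self-contained proof of both results. It follows two intervals forward from each breakpoint and does not count itineraries. It also shows that the injectivity hypothesis can be dropped.
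\end{abstract}

\maketitle

\section{Introduction}

Fix $\lambda\in(-1,1)$ and write $I=[0,1)$. A map $f\colon I\to I$ is \textit{piecewise $\lambda$-affine} when, for some points $0=a_0<a_1<\cdots<a_k=1$, it has the form $x\mapsto\lambda x+b_i$ on each $[a_{i-1},a_i)$. Composing $f$ with rotations gives the family
$$
f_\delta(x)=\{f(x)+\delta\},\qquad \delta\in\Rr,
$$
where $\{y\}$ is the fractional part of $y$. Call a map \textit{asymptotically periodic} if it has finitely many periodic orbits and each of its $\omega$-limit sets is one of them. The \textit{exceptional set} $\mathcal{E}_f$ consists of the $\delta$ for which $f_\delta$ lacks this property. Our purpose is to give a simple proof of the following theorem of Gaiv\~ao \cite{G22}.

\begin{thmx}\label{thmA}
Every piecewise $\lambda$-affine map $f$ satisfies $\dim_H\mathcal{E}_f=0$.
\end{thmx}

Nogueira, Pires and Rosales \cite{NPR18} had shown that $\mathcal{E}_f$ is Lebesgue null. Dimension zero was known for the contracted rotations $x\mapsto\{\lambda x+b\}$, $0<\lambda<1$, by work of Laurent and Nogueira \cite{LN18}, refined by Janson and \"Oberg \cite{JO19}. Pires \cite{P19} had proved it for a class of injective maps with $1/\lambda$ an integer.

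As in \cite{G22}, Theorem~\ref{thmA} comes from a statement about nonlinear maps of the line. Let $k\geq2$, let $\Phi=(\phi_1,\ldots,\phi_k)$ be Lipschitz contractions of $\Rr$, and let $\ba=(a_1,\ldots,a_{k-1})$ be an increasing list of real numbers, the \textit{breakpoints}. Define $f_{\Phi,\ba}\colon\Rr\to\Rr$ to be $\phi_1$ on $(-\infty,a_1)$, $\phi_i$ on $[a_{i-1},a_i)$ for $1<i<k$, and $\phi_k$ on $[a_{k-1},\infty)$. We write $\ba+\delta$ for the list obtained by adding $\delta$ to every breakpoint.

\begin{thmx}\label{thmB}
For all $\Phi$ and $\ba$ there is a set $E\subset\Rr$ with $\dim_H E=0$ such that, for $\delta\notin E$, the map $f_{\Phi,\ba+\delta}$ is asymptotically periodic and none of its breakpoints is periodic.
\end{thmx}

This contains \cite[Theorem B]{G22}, where the $\phi_i$ are assumed injective. It is noted there that finitely many local extrema would suffice, but that the argument does not reach arbitrary contractions. That argument builds on \cite{GN22}. It follows the preimages of the breakpoints as $\delta$ varies, bounds the growth of the number of itineraries uniformly in $\delta$, uses this bound to cover a limit set, and obtains periodicity from an invariant partition. Itinerary counting also underlies the later almost-everywhere results of Gaiv\~ao and Pires \cite{GP24}.

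We replace these steps by one observation. As $\delta$ runs over a short interval $J$, the maps $f_{\Phi,\ba+\delta}$ differ only on the $k-1$ windows $a_i+J$. Each window has two possible images, and both are shorter than a window. Follow such an image forward, discarding whatever falls into a window. Being short, it is never cut in two. When it meets a window, either it contains an endpoint of that window, or it is swallowed whole and disappears. Hence all returns to the windows take place at no more than $2k$ positions in $J$, and the exceptional parameters in $J$ must lie close to these positions. Repeating this at smaller scales proves the theorem.

Several ingredients come from earlier work. Lemma~\ref{lem:tame} is a form of the known principle that an attractor which avoids the discontinuities is periodic \cite[Theorem 3.1]{CGMU16}. Letting two neighbouring branches overlap on a window is a device of \cite[Section 3]{NPR18}, and the change of variable in Section~\ref{sec:A} is the reduction lemma of that paper. The sets $C_m$ in Section~\ref{sec:B} are the singular connections of \cite[Lemma 2.2]{G22}. The new step is Lemma~\ref{lem:cover}, which is in the spirit of the classical bound on the number of pieces of a first return map of an interval exchange. Everything we use is proved below.

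Section~\ref{sec:prelim} contains two lemmas. Theorem~\ref{thmB} is derived from them in Section~\ref{sec:B}, and Theorem~\ref{thmA} follows in Section~\ref{sec:A}.

\section{Preliminary results}\label{sec:prelim}

Fix $\Phi$ and $\ba$, and let $\rho\in(0,1)$ be a common Lipschitz constant for the $\phi_i$. Put
$$
g_\delta=f_{\Phi,\ba+\delta},\qquad S=\{a_1,\ldots,a_{k-1}\}.
$$
For a word $w=w_1\cdots w_n$ in the letters $1,\ldots,k$, put $|w|=n$ and $\phi_w=\phi_{w_n}\circ\cdots\circ\phi_{w_1}$. The length of an interval $L$ is denoted by $|L|$. Single points and the empty set count as intervals of length zero.

\begin{defn}
A parameter $\delta$ is \textit{tame} if there is $\tau>0$ such that, for each $x\in\Rr$, the inequality $\dist(g_\delta^n(x),S+\delta)\leq\tau$ holds for at most one $n\geq0$. Let $E$ be the set of parameters that are not tame.
\end{defn}

\begin{lem}\label{lem:tame}
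If $\delta$ is tame, then $g_\delta$ is asymptotically periodic and has no periodic point in $S+\delta$.
\end{lem}

\begin{proof}
Write $g=g_\delta$ and $M=\max_i|\phi_i(0)|$. Since $|g(x)|\leq\rho|x|+M$, every orbit is bounded, and every periodic point has modulus at most $M/(1-\rho)$.

Let $G$ be the set of points whose whole forward orbit stays at distance greater than $\tau$ from $S+\delta$. Every orbit enters $G$ and remains there. In particular, all periodic points lie in $G$, hence outside $S+\delta$. For $x\in G$, the map $g$ agrees with a single $\phi_i$ on $B_x=[x-\tau,x+\tau]$, so it sends $B_x$ into $B_{g(x)}$. By induction,
\begin{equation}\label{eq:lip}
g^n\text{ is $\rho^n$-Lipschitz on }B_x\qquad(x\in G,\ n\geq0).
\end{equation}
Taking for $n$ a common period, we see that two periodic points within distance $\tau$ of each other coincide. So there are finitely many periodic points.

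Any orbit, being bounded, contains points $x\in G$ and $g^p(x)$, with $p\geq1$, such that $|g^p(x)-x|\leq(1-\rho)\tau$. By \eqref{eq:lip}, $g^p$ is a contraction of $B_x$ into itself, so it has a fixed point $z\in B_x$. Moreover $|g^n(x)-g^n(z)|\leq\rho^n\tau$ for all $n$. The $\omega$-limit set of the given orbit is therefore the periodic orbit of $z$.
\end{proof}

\begin{defn}
Let $m\geq1$. A compact interval $J$ of positive length is \textit{$m$-free} if the intervals $a_i+J$ are pairwise disjoint and
$$
\phi_w(S+J)\cap(S+J)=\emptyset\qquad\text{whenever }1\leq|w|<m.
$$
\end{defn}

This property passes to compact subintervals of positive length.

\begin{lem}\label{lem:cover}
If $J$ is $m$-free, then $E\cap J$ is covered by at most $2k$ compact subintervals of $J$ of length $\rho^m|J|$.
\end{lem}

\begin{proof}
Write $J=[\alpha,\beta]$, $r=\rho^m|J|$, $H_i=a_i+J$ and $H=H_1\cup\cdots\cup H_{k-1}$. The complement of $H$ consists of $k$ open intervals $Y_1,\ldots,Y_k$, numbered from left to right. For every $\delta\in J$, the map $g_\delta$ equals $\phi_i$ on $Y_i$, and at each point of $H_i$ it agrees with $\phi_i$ or $\phi_{i+1}$. Let $h$ denote the common restriction of these maps to $\Rr\setminus H$.

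An interval $L$ with $|L|<|J|$ meets at most one $Y_i$. Hence $h(L\setminus H)$ equals $\phi_i(L\cap Y_i)$ for some $i$, and is an interval of length at most $\rho|L|$. Define $2(k-1)$ sequences $(L_n)_{n\geq1}$, which we call \textit{chains}, by
$$
L_1=\phi_i(H_i)\ \text{ or }\ \phi_{i+1}(H_i)\quad(1\leq i<k),\qquad L_{n+1}=h(L_n\setminus H).
$$
By induction, $L_n$ is an interval of length at most $\rho^n|J|$, and it lies in $\phi_w(H)$ for some word $w$ of length $n$.

Suppose that $L_n$ meets $H_j$. Then $n\geq m$ because $J$ is $m$-free, so $|L_n|\leq r$. There are two cases.
\begin{enumerate}
\item $L_n\not\subset H_j$. Then $L_n$ contains an endpoint of $H_j$, so $(L_n\cap H_j)-a_j$ lies in $[\alpha,\alpha+r]\cup[\beta-r,\beta]$.
\item $L_n\subset H_j$. Then $L_n-a_j$ lies in a compact subinterval of $J$ of length $r$. All later terms of the chain are empty, so this case occurs at most once in each chain.
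\end{enumerate}
Let $T$ be the union of $[\alpha,\alpha+r]$, $[\beta-r,\beta]$ and the at most $2(k-1)$ subintervals supplied by case (2). Then
\begin{equation}\label{eq:T}
L_n\cap H_j\subset a_j+T\qquad\text{for every chain and all }n,j.
\end{equation}
It remains to prove that each $\delta\in J\setminus T$ is tame.

Consider two consecutive visits $x$ and $g_\delta^n(x)$ of a $g_\delta$-orbit to $H$. The point $g_\delta(x)$ belongs to the first term $L_1$ of some chain. Since the orbit stays outside $H$ between the two visits, $g_\delta^t(x)\in L_t$ for $1\leq t\leq n$. By \eqref{eq:T}, if $g^n_\delta(x)\in H_j$, then $g^n_\delta(x)\in a_j+T$. Thus an orbit can lie in $\bigcup_j\bigl(a_j+(J\setminus T)\bigr)$ only at its first visit to $H$. As $T$ is closed and contains $\alpha$ and $\beta$, there is $\tau>0$ with $[\delta-\tau,\delta+\tau]\subset J\setminus T$. So each orbit comes within $\tau$ of $S+\delta$ at most once.
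\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

By Lemma~\ref{lem:tame}, it suffices to show that the Hausdorff measure $\mathcal{H}^d(E)$ vanishes for every $d>0$. Choose $m$ with $2k\rho^{md}<1$.

Let $J$ be $m$-free. Applying Lemma~\ref{lem:cover} repeatedly, we cover $E\cap J$ by at most $(2k)^n$ intervals of length $\rho^{mn}|J|$, for any $n\geq1$. Since
$$
(2k)^n\bigl(\rho^{mn}|J|\bigr)^d=\bigl(2k\rho^{md}\bigr)^n|J|^d\longrightarrow0,
$$
we have $\mathcal{H}^d(E\cap J)=0$.

Each of the finitely many maps
\begin{equation}\label{eq:psi}
\delta\mapsto\phi_w(a_i+\delta)-a_j\qquad(1\leq|w|<m,\quad 1\leq i,j<k)
\end{equation}
is a contraction of $\Rr$, so their fixed points form a finite set $C_m$. If $\delta\notin C_m$, then $\phi_w(S+\delta)$ misses $S+\delta$ whenever $1\leq|w|<m$. By continuity, $\delta$ lies in an $m$-free interval with rational endpoints. Thus $\Rr$ is covered by the finite set $C_m$ and countably many $m$-free intervals, and $\mathcal{H}^d(E)=0$. \qed

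\begin{rem}
The same lemma gives a quantitative statement, which is not needed for either theorem: every bounded part of $E$ can be covered by $\exp\bigl(O(\sqrt{\log(1/\varepsilon)})\bigr)$ intervals of length $\varepsilon$, and so has upper box dimension zero.

To see this, let $J_0$ be a compact interval of positive length with the $a_i+J_0$ pairwise disjoint. Fix $m$, and let $N_n$ be the least number of compact intervals of length $\ell_n=\rho^{mn}|J_0|$ that cover $E\cap J_0$. If a compact interval $J$ of length $\ell_n$ is not $m$-free, one of the maps \eqref{eq:psi} sends some $x\in J$ into $J$. Its fixed point $z\in C_m$ satisfies $|x-z|\leq\ell_n+\rho|x-z|$, so $J$ lies within $2\ell_n/(1-\rho)$ of $z$. As $\#C_m\leq k^{m+1}$, all such intervals together are covered by $K=k^{m+1}\lceil4\rho^{-m}/(1-\rho)\rceil$ intervals of length $\ell_{n+1}$. Lemma~\ref{lem:cover} handles the $m$-free intervals, so $N_{n+1}\leq2kN_n+K$, whence $N_n\leq(2k)^n(1+K)$. Taking $n=m$, we cover $E\cap J_0$ by $e^{O(m)}$ intervals of length $\rho^{m^2}|J_0|$, as required.
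\end{rem}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

Let $f$ be piecewise $\lambda$-affine, with partition $0=a_0<\cdots<a_k=1$. Since $f_{\delta+1}=f_\delta$, it is enough to treat $\delta\in[0,1)$. Write $\pi(x)=\{x\}$, and define $F\colon\Rr\to\Rr$ by
$$
F(x)=\begin{cases}f(\pi(x)),&x\in[0,2),\\ \lambda x,&\text{otherwise.}\end{cases}
$$
Then $F=f_{\Psi,\bc}$, where all maps in $\Psi$ are affine with slope $\lambda$ and $\bc$ lists the points $a_i$ and $a_i+1$ for $0\leq i\leq k$. In particular, $0$, $1$ and $2$ are breakpoints. Let $E$ be the set that Theorem~\ref{thmB} associates with $\Psi$ and $\bc$. We show that
\begin{equation}\label{eq:incl}
\mathcal{E}_f\cap[0,1)\subset(\lambda-1)E,
\end{equation}
which proves the theorem.

Take $\delta\in[0,1)$ outside $(\lambda-1)E$. Put $F_\delta=F+\delta$ and $s=\delta/(1-\lambda)$, so that $-s\notin E$. Because $\lambda s+\delta=s$,
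$$
F_\delta(x+s)-s=f_{\Psi,\bc-s}(x)\qquad(x\in\Rr).
$$
By Theorem~\ref{thmB}, $F_\delta$ is asymptotically periodic and its periodic orbits avoid $0$, $1$ and $2$.

The map $F_\delta$ sends $[0,2)$ into itself, and $\pi\circ F_\delta=f_\delta\circ\pi$ on this interval. Hence, for $x\in I$, we have $f_\delta^n(x)=\pi(F_\delta^n(x))$, and the bounded sequence $F_\delta^n(x)$ has as its $\omega$-limit set a periodic orbit $\gamma\subset(0,1)\cup(1,2)$. Since $\pi$ is continuous at each point of $\gamma$, the $\omega$-limit set of $x$ under $f_\delta$ is $\pi(\gamma)$, a periodic orbit of $f_\delta$. Every periodic orbit of $f_\delta$ is the $\omega$-limit set of its own points, and so arises in this way from one of the finitely many $\gamma$. Thus $f_\delta$ is asymptotically periodic, and \eqref{eq:incl} holds. \qed

\begin{thebibliography}{9}

\bibitem{CGMU16}
E.~Catsigeras, P.~Guiraud, A.~Meyroneinc and E.~Ugalde, \emph{On the asymptotic properties of piecewise contracting maps}, Dyn. Syst. \textbf{31} (2016); arXiv:1108.1501.

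\bibitem{G22}
J.~P. Gaiv\~ao, \emph{Hausdorff dimension of the exceptional set of interval piecewise affine contractions}, arXiv:2211.14140 (2022).

\bibitem{GN22}
J.~P. Gaiv\~ao and A.~Nogueira, \emph{Dynamics of piecewise increasing contractions}, Bull. Lond. Math. Soc. \textbf{54} (2022); arXiv:2007.08014.

\bibitem{GP24}
J.~P. Gaiv\~ao and B.~Pires, \emph{Multi-dimensional piecewise contractions are asymptotically periodic}, arXiv:2405.08444 (2024).

\bibitem{JO19}
S.~Janson and A.~\"Oberg, \emph{A piecewise contractive dynamical system and Phragm\'en's election method}, Bull. Soc. Math. France \textbf{147} (2019); arXiv:1709.06398.

\bibitem{LN18}
M.~Laurent and A.~Nogueira, \emph{Rotation number of contracted rotations}, J. Mod. Dyn. \textbf{12} (2018), 175--191.

\bibitem{NPR18}
A.~Nogueira, B.~Pires and R.~A. Rosales, \emph{Topological dynamics of piecewise $\lambda$-affine maps}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1876--1893.

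\bibitem{P19}
B.~Pires, \emph{Piecewise contractions and $b$-adic expansions}, arXiv:1906.03382 (2019).

\end{thebibliography}

\end{document}
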